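\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ra}{\rightarrow}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PSL}{\operatorname{PSL}(2,\R)}
\newcommand{\tPSL}{\widetilde{\operatorname{PSL}}(2,\R)}
\DeclareMathOperator{\homeo}{Homeo}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newtheorem*{warning}{Warning}

\begin{document}

\title{A Short Proof of the Controlled Mather-Thurston Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mather-Thurston theorem makes a manifold bundle flat after a cobordism of its base. Freedman showed that the cobordism can be taken to be a semi-$s$-cobordism if the base is 3-dimensional, and in higher dimensions after the base is multiplied by sufficiently many spheres. We give one short proof of both statements, in the topological and the bilipschitz categories, and find that a single sphere is enough. The Mather-Thurston theorem enters only through its statement. Obstruction theory confines the failure of flatness to an embedded codimension two submanifold of the base, and this submanifold is removed using a knotted $k$-sphere in the boundary of $S^k \times D^3$.
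\end{abstract}

\maketitle

\section{Introduction}

We begin with two classical ways of trading curvature for topology. A nontrivial oriented circle bundle over $S^2$ has no flat connection. By the work of Milnor and Wood \cite{mil58,wood}, its degree one pull back to a surface of large genus does have one, with holonomy in $\PSL$. The Mather-Thurston theorem says that for homeomorphism groups some such change of base always works.

To state it, let $X$ be a smooth manifold of dimension $q \geq 1$, possibly with boundary, and let $G$ be one of the following groups.
\begin{enumerate}
\item[(a)] The compactly supported homeomorphisms of $X$. Supports may meet $\de X$.
\item[(b)] The compactly supported bilipschitz homeomorphisms of $X$.
\item[(c)] All homeomorphisms of $X$, when $X$ is a compact manifold with some boundary components deleted.
\end{enumerate}
Write $G_0$ for the path component of the identity and $G^\delta$ for $G$ made discrete. A \emph{flat connection} (or transverse foliation) on a bundle with fiber $X$ and structure group $G$ is a reduction of that group to $G^\delta$. It corresponds to a lift of the classifying map to $BG^\delta$.

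\begin{thm}[Mather-Thurston \cite{mather,thur74a,mcduff}]\label{thm:mt}
The map $BG^\delta \ra BG$ is acyclic, i.e.\ its homotopy fiber has the integral homology of a point.
\end{thm}

This is our one deep input, as it is the starting point of \cite{fr}. Like Freedman we take the bilipschitz version as classical; see \cite[\S1]{fr} and \cite[\S1.2]{mei} for the state of that literature. Theorem \ref{thm:mt} implies that every bundle is cobordant to a flat one, but it gives no control on the cobordism. Freedman \cite{fr} supplied control of the following kind.

\begin{defin}
A compact cobordism $(W;V,V^\ast)$, a product near $\de V = \de V^\ast$, is a \emph{semi-$s$-cobordism} (ssc) if $V \hookrightarrow W$ is a simple homotopy equivalence. Nothing is asked of $V^\ast \hookrightarrow W$.
\end{defin}

He proved that a bundle over a 3-manifold is ssc to a flat bundle, and that the same is true in higher dimensions after the base is multiplied by enough spheres \cite[Theorems 2 and 3]{fr}. His first proof trades handles in a Mather-Thurston cobordism. It then performs homology surgeries whose models are assembled from slice disk complements by longitudinal sums and ramified Bing doubling. His second proof enters Meigniez's proof of the Mather-Thurston theorem \cite{mei} and repairs the singular sets, or \emph{fissures}, produced there. Their projections to the base cross one another, so they are treated one at a time, each new one at the cost of a sphere.

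Here is the idea of the present proof. Attach 2-cells to $BG^\delta$ so as to kill $G_0$. By acyclicity, every classifying map can be routed through the resulting space. Make it transverse to the centers of the new cells. The bundle is now flat away from an \emph{embedded} codimension two submanifold of the base, so there are no crossings to deal with. If a component of this submanifold is a sphere $S^k$, glue $S^k \times D^3$ to $V \times [0,1]$ along a \emph{knotted} copy of $S^k \times D^2$ in its boundary. The knot is homotopic to $S^k \times \mathrm{pt}$, so the simple homotopy type is unchanged. But at the far end of the cobordism the singular tube has been replaced by a knot exterior, and over this exterior the flat connection extends.

Several ingredients are borrowed. From \cite{fr} we take the group $\Gamma$ of section 3, its bilipschitz action on an interval, and the plan of replacing a singular tube by a homology $S^k \times D^2$ after crossing with a sphere. For $k=1$ our knot is of the type introduced by Mazur \cite{mazur}. Lemma \ref{lm:universal} is the universal property of Quillen's plus construction, and the commutator arguments of section 3 are those of Anderson \cite{and} and Epstein \cite{eps}. Apart from \cite{fr}, the closest earlier work is that of Hausmann and Vogel \cite{hv}. They lift maps through a plus construction after a ssc, for manifolds of dimension at least 5, when the subgroup killed is a union of finitely generated perfect groups. Their theorem needs no stabilization but does not reach dimension 3. We use no result of \cite{fr}, \cite{mei} or \cite{hv} in our proofs.

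\section{Theorems, Statements, and Questions}

In Freedman's language, a \emph{problem} is a $G$-bundle over a compact smooth manifold $V$, together with a flat connection near $\de V$. It is \emph{ssc to a solution} if the bundle extends over a ssc $(W;V,V^\ast)$, as a product near $\de V$, so that over $V^\ast$ it has a flat connection which agrees with the given one near the boundary. For a closed manifold $Q$, the problem \emph{stabilized by $Q$} is its pull back to $V \times Q$.

\begin{thm}\label{thm:main}
Consider any problem over $V$, with $G$ as in \textup{(a)}, \textup{(b)} or \textup{(c)}.
\begin{enumerate}
\item If $\dim V = 3$, the problem is ssc to a solution.
\item In every dimension, and for every $k \geq 1$, the problem stabilized by $S^k$ is ssc to a solution.
\end{enumerate}
If the given bundle has structure group $G_0$, so does the bundle over the cobordism.
\end{thm}

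Part (1) is Theorem 2 of \cite{fr}, together with the 3-dimensional case of Theorem 3 there. For the remaining cases let $Q = \prod_{j=1}^J S^{i_j}$ with all $i_j \geq 1$. Absorb all factors but the last into $V$ and apply part (2). Thus every $J \geq 1$ works, whereas in \cite{fr} $J$ depends on the problem.

\begin{warning}
For noncompact supports some finiteness condition, as in (c), is necessary. Let $X$ be a countable union of circles, and take a bundle over $S^2 \times S^1$ whose Euler numbers on $S^2$ are unbounded. The class $[S^2]$ is carried by a surface in $V^\ast$, and the Milnor-Wood inequality forbids a flat connection over that surface.
\end{warning}

Theorem \ref{thm:main} comes from a statement in which there are no bundles. Let
\[
\Gamma = \langle a,b,c \mid a^2 = b^3 = c^7 = abc \rangle .
\]

\begin{thm}\label{thm:lift}
Let $A \hookrightarrow Y$ be an acyclic inclusion of connected CW complexes. Suppose that $\ker(\pi_1 A \ra \pi_1 Y)$ is generated by homomorphic images of $\Gamma$. Let $V$ be a compact smooth manifold, and let $f: V \ra Y$ carry a collar of $\de V$ into $A$. Let $U = V \times S^k$ with $k \geq 1$, or let $U = V$ if $\dim V = 3$, and regard $f$ as a map on $U$. Then there is a ssc $(W;U,U^\ast)$ and an extension $F: W \ra Y$ of $f$, constant in the cobordism direction near $\de U$, with $F(U^\ast) \subset A$.
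\end{thm}

Freedman conjectures that no stabilization is needed when $\dim V \geq 4$. We do not prove this. In dimensions $\geq 5$ the natural tool is \cite{hv}, whose hypothesis on $G_0$ follows from Proposition \ref{prop:gen} below. In dimension 4 our proof would give the conjecture if the following had a positive answer.

\begin{quest}
Does Proposition \ref{prop:model} hold with $S^k$ replaced by an arbitrary closed oriented surface?
\end{quest}

\section{Dynamics}

The group $\Gamma$ is perfect: in its abelianization $a = b+c$, $2b = a+c$ and $6c = a+b$, which forces $a=b=c=0$. It is normally generated by $c$, since setting $c=1$ leaves $a^2 = b^3 = ab = 1$.

It is also the preimage in $\tPSL$ of the $(2,3,7)$ triangle group \cite{mil75,thur74b}. So it acts on $\R$ by lifts of diffeomorphisms of $\R/\Z$. The element $z = abc$ is the unit translation, and $a$ has no fixed point on $\R/\Z$.

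Each $g \in \tPSL$ moves points of $\R$ a bounded distance, and $g'$ is bounded above and away from zero. Since $\tanh'(\tau)$ is comparable to $e^{-2|\tau|}$, conjugation by $\tanh$ gives a bilipschitz action on $[-1,1]$ fixing the end points. Now take a chart of $X$ onto $\R^q$ or a half-space. Let $\tPSL$ act on the coordinate $\tau$ of the shell $|x| = 2 + \tanh \tau$, preserving rays, and trivially outside the shell. This action is bilipschitz and compactly supported. As $\tPSL$ is connected we get a homomorphism $\Gamma \ra G_0$, under which $z$ moves every point of the open shell.

We also need \emph{fragmentation}: in cases (a) and (b), for any open cover of $X$, the group $G_0$ is generated by elements supported in members of the cover. For (a) this is \cite[Corollary 1.3]{ek}. For (b) it is elementary.\footnote{Paths in the bilipschitz group are understood to be Lipschitz isotopies. If the compact open topology is preferred, fragmentation comes from Sullivan's Lipschitz version \cite{sul} of \cite{ek}, and nothing else changes.} Fix a Lipschitz partition of unity. By subdividing time we may assume that the isotopy $f_t$, $0 \leq t \leq 1$, is so slow that $x \mapsto f_{\lambda(x)}(x)$ is a bilipschitz homeomorphism for each partial sum $\lambda$ of the partition. Two consecutive such homeomorphisms differ by one supported in a member of the cover.

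\begin{prop}\label{prop:gen}
$G_0$ is generated by the images of the homomorphisms $\Gamma \ra G_0$.
\end{prop}

\begin{proof}
These images generate a subgroup $N$ which is normal in $G$. By Theorem \ref{thm:mt} $G_0$ is perfect, being a quotient of the fundamental group of the acyclic fiber. So it suffices to show that $G_0/N$ is abelian.

Assume we are in case (a) or (b), with $\de X = \varnothing$ if $q=1$. Every point of $X$ lies in a shell, so it has a neighborhood $O$ with $n(O) \cap O = \varnothing$ for some $n \in N$. Take a cover so fine that any two members which meet lie in one such $O$. Let $f,g \in G_0$ each be supported in a member of the cover. Either their supports are disjoint and they commute, or both are supported in one $O$ and $nfn^{-1}$ commutes with $g$. In both cases $f$ and $g$ commute modulo $N$. By fragmentation $G_0/N$ is abelian.

This finishes the proof for closed $X$, among others. Two special situations remain.

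\emph{Ends.} In case (c) the ends of $X$ form a collar $\Sigma \times [0,\infty)$ with $\Sigma$ closed. Call $\Sigma \times (\text{compact interval})$ a slab. Given an isotopy $f_t$ from $\id$ to $f$, choose a sequence of slabs so sparse that their tracks lie inside disjoint larger slabs tending to infinity. The isotopy extension theorem \cite[\S1]{ek} gives an isotopy $g_t$, supported in the larger slabs, with $g_t^{-1}f_t = \id$ on the smaller ones. So $f$ is the product of an element covered by case (a) and two elements $u$, each preserving and supported in a sequence of disjoint slabs tending to infinity. For such a $u$, identify $(0,\infty)$ with $\R$ so that the slabs become $\Sigma \times [j,j+\frac12]$, $j \geq 0$, and let $\Gamma$ act on this copy of $\R$. The product $v = u\,(zuz^{-1})(z^2uz^{-2})\cdots$ is finite on each slab, so $v \in G$. Then $u = vzv^{-1}z^{-1} \in N$.

\emph{End points.} If $q=1$ and $\de X \neq \varnothing$, it is enough to treat $X = [-1,1]$. In case (a) we have $\homeo([-1,1]) = \homeo((-1,1))$, which was just dealt with. In case (b) the coordinate $\tau$ identifies $G_0$ with the bilipschitz homeomorphisms of $\R$ at bounded distance from the identity. Repeat the first argument with a cover by sets $I + \Z$, $I$ a short interval. These sets are displaced by $a$, and fragmentation follows from the straight line isotopy and a periodic partition of unity.
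\end{proof}

\section{The Local Models}

\begin{defin}
Let $Z'$ be a complex $Z$ with 2-cells attached, and let $M$ be a compact manifold. A map $g: M \ra Z'$ is \emph{standard} if it carries $M$ into $Z$ except on finitely many disjoint interior tubes $L \times D^2$, with $L$ closed, on each of which it is the projection to $D^2$ followed by the characteristic map of a cell. We call the cores $L$ the \emph{fissures} of $g$, and the closed complement of the tubes the \emph{exterior}.
\end{defin}

Any map carrying a collar of $\de M$ into $Z$ is homotopic, rel that collar, to a standard one. Make it transverse to the centers of the cells, and then expand small disks about the centers radially. The fissures are the transverse preimages of the centers.

Let $K$ be the presentation complex of $\Gamma$, and let $K' = K \cup_c D^2$. Since $c$ normally generates $\Gamma$, the complex $K'$ is simply connected.

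\begin{lemma}\label{lm:sigma}
There is a standard map $\sigma: S^2 \ra K'$ which has degree one on the cell $D^2$ and carries the fundamental group of its exterior onto $\pi_1 K = \Gamma$.
\end{lemma}

\begin{proof}
Choose conjugates $d_1,\dots,d_n$ of $c$ which generate $\Gamma$. As $\Gamma$ is perfect, $c^{-1}$ is a word $w$ in the $d_i^{\pm1}$ with exponent sum zero. The relation $c\,w\,d_1d_1^{-1} \cdots d_nd_n^{-1} = 1$ has the form
\begin{equation}\label{eq:rel}
c_1^{\epsilon_1} \cdots c_m^{\epsilon_m} = 1, \qquad \epsilon_i = \pm 1, \qquad \textstyle\sum \epsilon_i = 1,
\end{equation}
where the $c_i$ are conjugates of $c$ which generate $\Gamma$. Line (\ref{eq:rel}) defines a map to $K$ from a sphere with $m$ holes. It is onto on $\pi_1$ and sends the $i$th boundary circle around $c^{\epsilon_i}$. Fill each hole with the cell $D^2$.
\end{proof}

\begin{prop}\label{prop:model}
For each $k \geq 1$, the map $\sigma \circ \pr_2: S^k \times S^2 \ra K'$ is homotopic to a standard map $\gamma$ with just one tube,
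\[
e: S^k \times D^2 \hookrightarrow S^k \times S^2 = \de(S^k \times D^3).
\]
As a map into $S^k \times D^3$, $e$ is homotopic to the standard inclusion.
\end{prop}

\begin{proof}
The fissures of $\sigma \circ \pr_2$ are $m$ parallel $k$-spheres, with signs $\epsilon_i$. We will pipe them together. Join the first sphere to each of the others by an arc which crosses the two tubes along the radius $[0,1] \subset D^2$ and otherwise lies in the exterior. The part of the arc in the exterior maps to a loop in $K$. By Lemma \ref{lm:sigma} we can reroute the arc to make this loop null homotopic. Since $k+2 \geq 3$, the arcs can be taken embedded and disjoint.

Identify the open cell with $\C$. The image of each arc is homotopic, without crossing $0$, to a trip out and back along the positive real axis. So after a homotopy which does not change the fissures, there are coordinates $(t,x,y) \in \R \times \R^k \times \R$ near the arc in which the arc is $[-1,1] \times 0 \times 0$ and the map is
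\[
(t,x,y) \mapsto 1 - t^2 + iy \in \C .
\]
(The direction $\de_y$ is prescribed at the two ends. It extends along the arc because the normal sphere $S^k$ is connected.)

Now homotope the map by subtracting $2\beta(|x|)\eta(t,y)$. Here $\beta$ and $\eta$ are cutoff functions with values in $[0,1]$ whose product is supported in the chart. We take $\eta = 1$ near $[-1,1] \times 0$ and $\beta = 1$ near $0$, with $\beta' < 0$ wherever $0 < \beta < 1$. The zero set changes from the two sheets $\{y=0,\ t = \pm 1\}$ to
\[
\{y = 0,\ t^2 = 1 - 2\beta(|x|)\}.
\]
This is their connected sum, and it is cut out transversally.

Do this for all $m-1$ arcs and make the result standard. We obtain a map $\gamma$ whose only fissure is a connected sum of $k$-spheres, hence a $k$-sphere. Transverse preimages under homotopic maps are homologous, so this sphere represents $\sum \epsilon_i\,[S^k \times \mathrm{pt}] = [S^k \times \mathrm{pt}]$. Parametrize it according to this orientation. The source and target of $e: S^k \times D^2 \ra S^k \times D^3$ are both homotopy $k$-spheres and $e$ has degree one, so $e$ is homotopic to the inclusion.
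\end{proof}

Write $C$ for the exterior of $\gamma$, so that $\gamma(C) \subset K$. Our model cobordism is $S^k \times D^3$ itself, viewed as running from $e(S^k \times D^2)$ to $C$.

\section{Proofs}

Let $A \hookrightarrow Y$ be as in Theorem \ref{thm:lift}, and put $N = \ker(\pi_1 A \ra \pi_1 Y)$. Acyclicity implies that $\pi_1 A \ra \pi_1 Y$ is onto and that $H^\ast(Y,A)$ vanishes with every local coefficient system on $Y$ \cite{hh}.

\begin{lemma}\label{lm:universal}
A map from $A$ to a connected complex $Z$ which kills $N$ extends over $Y$, and any two extensions are homotopic rel $A$.
\end{lemma}

\begin{proof}
We may assume that the cells of $Y \setminus A$ have dimension at least 2. The 2-cells are attached along elements of $N$, so the map extends over them, and the induced map on $\pi_1 Y$ is determined. The remaining obstructions to existence and uniqueness lie in $H^{j+1}(Y,A;\pi_j Z)$ and $H^j(Y,A;\pi_j Z)$, $j \geq 2$. These groups vanish.
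\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
First we find the fissures. For each homomorphism $\rho: \Gamma \ra N$, choose a map $j_\rho: K \ra A$ inducing it, and attach a 2-cell $D_\rho$ to $A$ along the image of the loop $c$. Call the result $A'$. Each $j_\rho$ extends to a map $j_\rho: K' \ra A'$ taking $D^2$ identically to $D_\rho$. Since $K'$ is simply connected, every $\rho(\Gamma)$ dies in $\pi_1 A'$, and hence so does $N$. Lemma \ref{lm:universal} gives a map
\[
s: Y \ra A', \qquad s|_A = \id .
\]

In the other direction, each $\rho(c)$ dies in $\pi_1 Y$, so there is a map $r: A' \ra Y$ with $r|_A = \id$. We can choose it so that
\begin{equation}\label{eq:null}
r \circ j_\rho \circ \sigma: S^2 \ra Y \text{ is null homotopic for every } \rho .
\end{equation}
Indeed, $r \circ j_\rho$ lifts to the universal cover $\widetilde{Y}$, where $\pi_2 = H_2$. Since $\sigma$ has degree one on the cell, changing $r|_{D_\rho}$ by a class in $\pi_2\widetilde{Y}$ changes the sphere on line (\ref{eq:null}) by that same class. So we can make this sphere vanish.

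By the uniqueness in Lemma \ref{lm:universal}, $r \circ s \simeq \id_Y$ rel $A$. Homotope $s \circ f$, rel the collar, to a standard map $g: V \ra A'$. Then
\begin{equation}\label{eq:factor}
f \simeq r \circ g \quad \text{rel the collar of } \de V .
\end{equation}
Let $L_\rho \subset V$ be the preimage of the center of $D_\rho$. All but finitely many $L_\rho$ are empty. Regarded as a map on $U$, $g$ is still standard, and its tubes have the form
\[
T_\rho = M_\rho \times S^k \times D^2
\]
with $M_\rho$ closed. If $U = V \times S^k$ this holds with $M_\rho = L_\rho$. If $U = V$ has dimension 3 then $L_\rho$ is a union of circles, and it holds with $k=1$ and $M_\rho$ a finite set.

Next we build the cobordism. Glue each $T_\rho \times 1 \subset U \times [0,1]$ to the boundary of $M_\rho \times S^k \times D^3$ by $\id \times e$, and round corners:
\begin{equation}\label{eq:W}
W = \big(U \times [0,1]\big) \cup \bigsqcup_\rho \big(M_\rho \times S^k \times D^3\big).
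\end{equation}
Its far end is
\[
U^\ast = (\text{exterior of } g) \cup \bigsqcup_\rho \big(M_\rho \times C\big).
\]
By Proposition \ref{prop:model}, $\id \times e$ is homotopic to the standard inclusion of $T_\rho$ in $M_\rho \times S^k \times D^3$, so it is a simple homotopy equivalence. By the sum theorem for Whitehead torsion \cite[\S23]{cohen}, $U \times [0,1] \hookrightarrow W$ is one too. Thus $W$ is a ssc. If $V$ is oriented, the added blocks can be oriented to match.

Finally we define $F$. On $U \times [0,1]$ use the homotopy (\ref{eq:factor}). The map $r \circ j_\rho \circ \gamma: S^k \times S^2 \ra Y$ is homotopic to $r \circ j_\rho \circ \sigma \circ \pr_2$, which is null homotopic by (\ref{eq:null}). So it extends over $S^k \times D^3$. On $M_\rho \times S^k \times D^3$ let $F$ be the projection to $S^k \times D^3$ followed by this extension. The two definitions agree on $T_\rho \times 1$, where each is the projection to $D^2$ followed by $r|_{D_\rho}$. Both $g$ on its exterior and $j_\rho \circ \gamma$ on $C$ take values in $A$, where $r$ is the identity. Hence $F(U^\ast) \subset A$.
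\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $BG^\delta \ra BG$ by an inclusion of CW complexes $A \hookrightarrow Y$. It is acyclic by Theorem \ref{thm:mt}. On fundamental groups it induces $G \ra G/G_0$, whose kernel is generated by images of $\Gamma$ by Proposition \ref{prop:gen}. The problem is classified by a map $f: V \ra Y$ carrying a collar of $\de V$ into $A$. Apply Theorem \ref{thm:lift} and pull back the universal bundle by $F$. The resulting bundle over $W$ extends the given one and is a product near $\de U$. Since $F(U^\ast) \subset A$, it has a flat connection over $U^\ast$, and this connection is the given one over the collar. Lastly $W$ deformation retracts to $U$, so a reduction of the structure group to $G_0$ extends from $U$ to $W$.
\end{proof}

\begin{note}
Freedman asks whether his theorems persist in class $C^1$, where Theorem \ref{thm:mt} is due to Tsuboi \cite{tsu}. The answer depends on the fiber. For $X = S^q$ they do: $\Gamma$ acts nontrivially by M\"obius transformations, and the conjugates of this action can replace the shells in Proposition \ref{prop:gen}. For $X = \R^q$ with compact supports they do not. Take $V = D^2 \times S^2$ with nontrivial holonomy around $\de D^2$, and stabilize by any spheres of dimension at least 2. The fundamental group of the far end of any ssc is then finitely generated and perfect. By Thurston's stability theorem \cite{thur74b}, such a group has no nontrivial compactly supported $C^1$ action on $\R^q$.
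\end{note}

\begin{thebibliography}{McD80}

\bibitem[And58]{and} R. D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem[Coh73]{cohen} M. M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem[EK71]{ek} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93} (1971), 63--88.

\bibitem[Eps70]{eps} D. B. A. Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

\bibitem[Fre20]{fr} M. Freedman, \emph{Controlled Mather-Thurston theorems}, arXiv:2006.00374.

\bibitem[HH79]{hh} J.-C. Hausmann and D. Husemoller, \emph{Acyclic maps}, Enseign. Math. \textbf{25} (1979), 53--75.

\bibitem[HV78]{hv} J.-C. Hausmann and P. Vogel, \emph{The plus construction and lifting maps from high dimensional manifolds}, Proc. Sympos. Pure Math. 32, Part 1, Amer. Math. Soc., 1978, 67--76.

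\bibitem[Mat71]{mather} J. N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem[Maz61]{mazur} B. Mazur, \emph{A note on some contractible 4-manifolds}, Ann. of Math. \textbf{73} (1961), 221--228.

\bibitem[McD80]{mcduff} D. McDuff, \emph{The homology of some groups of diffeomorphisms}, Comment. Math. Helv. \textbf{55} (1980), 97--129.

\bibitem[Mei21]{mei} G. Meigniez, \emph{Quasicomplementary foliations and the Mather-Thurston theorem}, Geom. Topol. \textbf{25} (2021), 643--710.

\bibitem[Mil58]{mil58} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem[Mil75]{mil75} J. Milnor, \emph{On the 3-dimensional Brieskorn manifolds $M(p,q,r)$}, Knots, groups, and 3-manifolds, Ann. of Math. Studies 84, Princeton Univ. Press, 1975, 175--225.

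\bibitem[Sul79]{sul} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, Geometric topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

\bibitem[Thu74a]{thur74a} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem[Thu74b]{thur74b} W. Thurston, \emph{A generalization of the Reeb stability theorem}, Topology \textbf{13} (1974), 347--352.

\bibitem[Tsu89]{tsu} T. Tsuboi, \emph{On the foliated products of class $C^1$}, Ann. of Math. \textbf{130} (1989), 227--271.

\bibitem[Woo71]{wood} J. W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
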